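\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Critical cusp of the spin drag Hall effect in a rotating Bose mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the linearized Boltzmann equation of a rotating two-component Bose mixture without an ansatz or a moment truncation. We prove that the spin drag Hall resistivity always exceeds the collision-independent value found earlier, and that it rises with infinite slope toward Bose-Einstein condensation. The singular part of the spin conductivity is proportional to $t\ln^2t$, with $t$ the reduced temperature. We obtain its amplitude in closed form for every rotation frequency, and show that it is independent of the intra-spin scattering lengths.
\end{abstract}

\maketitle

{\it Introduction} ---
A Hall measurement is the traditional way to count the carriers in a conductor \cite{hall}. The count is exact when all carriers relax at the same rate. In a semiconductor they do not, and the Hall resistivity then contains an extra factor that carries information about the scattering \cite{ziman}.

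Cold atomic gases allow such effects to be calculated from first principles, because their collisions are fixed by a few scattering lengths. Their total current does not relax, but the relative current of two spin species does, through the friction known as spin drag \cite{damico}. For bosons this friction is amplified by stimulated scattering \cite{duine}, as has been observed with sodium atoms \cite{koller}.

Van Driel, Duine, and Stoof pointed out that rotation adds a Hall component to spin drag \cite{vandriel}. Using drifting Bose distributions as an ansatz, they obtained $\rho_{xx}=m/n\tau$ and $\rho_{xy}=2m\Omega/n$. Here $m$ is the atomic mass, $n$ the density per spin state, and $\Omega$ the rotation frequency. Their Hall resistivity thus depends on neither collisions nor temperature. They also found numerically that the rate $1/\tau$ approaches its value at the critical temperature $T_c$ linearly in $t=(T-T_c)/T_c$.

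Later Boltzmann calculations, without rotation, used moment expansions for the mixture \cite{wong1,wong2} and numerical methods for a single species \cite{gust}. Kittinaradorn {\it et al.} used a Kubo formula and a scaling ansatz to study the fluctuation region, whose width shrinks to zero with the interaction strength, and quote the linear law as the Boltzmann result \cite{kittinaradorn}. To our knowledge, the critical behavior of the full Boltzmann solution has not been determined.

In this Letter, we determine it for a homogeneous three-dimensional mixture with equal densities. We write $\sigma=\sigma_{xx}+i\sigma_{xy}$ and $\rho=1/\sigma=\rho_{xx}+i\rho_{xy}$, and take $\Omega\geq0$. Our unit of rate is
\begin{equation}
\gamma=8\left(\frac{a}{\Lambda}\right)^2\frac{k_BT}{\hbar},
\end{equation}
with $a\neq0$ the inter-spin scattering length and $\Lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. A subscript $c$ denotes a value at $T_c$. Our main result is that $\sigma_c$ is finite and that, for $t\downarrow0$ at fixed $n$ and $\Omega$,
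\begin{equation}\label{main}
\sigma(T)-\sigma_c=\frac{n}{m}\,\frac{8\gamma_c}{(1/\tau_*+2i\Omega)^2}\;t\ln^2t+O(t\ln t).
\end{equation}
The time $\tau_*$ is the transport time of slow atoms at the transition. It is given by
\begin{equation}\label{taustar}
\frac{1}{\tau_*}=\lambda\gamma_c,\qquad
\lambda=\frac{14\pi^2}{9}+\frac{16G}{3}\simeq20.24,
\end{equation}
with $G$ Catalan's constant. This holds for arbitrary, possibly unequal, intra-spin scattering lengths. For every $\Omega>0$ we show moreover that $\rho_{xy}>2m\Omega/n$ at all $T\geq T_c$, and that $\rho_{xy}$ has a $t\ln^2t$ cusp with a strictly negative coefficient. The Hall resistivity is therefore itself Bose enhanced. Along the way we evaluate the rate $1/\tau$ of Ref.~\cite{vandriel} analytically, both for a homogeneous and for a trapped gas.

{\it Spin drag Hall effect} ---
We label the spin states by $\eta=\pm1$ and apply the forces $\eta{\bf F}/2$. A force ${\bf F}$ on one species alone differs from this by a common force, which produces no spin current. The steady-state Boltzmann equation is
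\begin{equation}
\left[\frac{\eta{\bf F}}{2\hbar}+2{\bm\Omega}\times{\bf k}_1\right]\cdot\frac{\partial f_\eta}{\partial{\bf k}_1}
=\frac{(2\pi)^4}{\hbar}\left(\frac{4\pi a\hbar^2}{m}\right)^2
\int\prod_{j=2}^4\frac{d{\bf k}_j}{(2\pi)^3}\,\delta_{\bf k}\,\delta_E\,
\left(I_{\eta,-\eta}+g_\eta I_{\eta\eta}\right),
\end{equation}
where ${\bm\Omega}=\Omega\hat{\bf z}$, the delta functions conserve momentum and energy in the collision $1+2\to3+4$, and
\[
I_{\eta\eta'}=(1+f_{\eta1})(1+f_{\eta'2})f_{\eta3}f_{\eta'4}-f_{\eta1}f_{\eta'2}(1+f_{\eta3})(1+f_{\eta'4}).
\]
The intra-spin scattering lengths $a_\eta$ enter through $g_\eta=2a_\eta^2/a^2$. The Coriolis term corresponds to the acceleration $2{\bm\Omega}\times{\bf v}$ used in Ref.~\cite{vandriel}.

Let $\epsilon=\hbar^2k^2/2mk_BT$, let $\alpha=-\mu/k_BT\geq0$ with $\mu$ the chemical potential, and let $\xi=\epsilon+\alpha$. We define
\[
N(\xi)=\frac{1}{e^\xi-1},\qquad s(\xi)=\sqrt{N(1+N)}=\frac{1}{2\sinh(\xi/2)}\leq\frac1\xi .
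\]
The driving term is a first spherical harmonic, and neither collisions nor rotation mix harmonics of different degree. The linear response therefore has the exact form $f_\eta=N+s^2\,{\bf v}\cdot{\bf U}^\eta(\xi)/2\gamma k_BT$, with ${\bf v}=\hbar{\bf k}/m$.

To do the angular integrals, we measure momenta in units such that $k^2=\epsilon$. We denote the smallest and largest of the four energies by $\epsilon_<$ and $\epsilon_>$. With $K=|{\bf k}_1+{\bf k}_2|$ we have $d{\bf k}_2=(\pi/k_1)K\,dK\,d\epsilon_2$, while the final states contribute $(\pi/2K)\,d\epsilon_3$. At fixed energies $K$ is thus uniformly distributed. The triangle inequalities restrict it to the interval with end points $\sqrt{\epsilon_>}\pm\sqrt{\epsilon_<}$. In the same way $|{\bf k}_1-{\bf k}_3|$ is uniform between the values $(\epsilon_<+|\epsilon_1-\epsilon_3|)^{1/2}\pm\sqrt{\epsilon_<}$.

In units of $\gamma$, the collision rate of atom 1 is therefore
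\begin{equation}
\nu(\xi_1)=\int d\nu,\qquad
d\nu=\sqrt{\frac{\epsilon_<}{\epsilon_1}}\;\frac{s_2s_3s_4}{s_1}\,d\xi_3\,d\xi_4,
\end{equation}
where $s_j=s(\xi_j)$, $\xi_2=\xi_3+\xi_4-\xi_1$, and all $\xi_j>\alpha$. The square root is the familiar kernel of the isotropic equation \cite{semikoz}. The second moments of the two uniform distributions show that ${\bf k}_1\cdot{\bf k}_2$, ${\bf k}_1\cdot{\bf k}_3$, and ${\bf k}_1\cdot{\bf k}_4$ average to $-M_{12}$, $M_{13}$, and $M_{14}$, where
\begin{equation}
M_{12}=M_{34}=\tfrac13\epsilon_<,\qquad
M_{ij}=\min(\epsilon_i,\epsilon_j)-\tfrac23\epsilon_<\quad\text{for the other four pairs}.
\end{equation}
The numbers $p_j=M_{1j}/\epsilon_1$ are nonnegative, and momentum conservation gives $p_2+p_3+p_4=1$. Note also that $p_2\leq1/3$.

We now put $U^\eta_x-iU^\eta_y=(F_x-iF_y)u^\eta$ and symmetrize in the labels 3 and 4. The linearized equation becomes
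\begin{equation}\label{be}
(L+ib)u=\eta,\qquad
(Lu)^\eta_1=\int d\nu\sum_{j=2}^4\sum_{\eta'}p_j\,w_{1j}^{\eta\eta'}\left(u_1^\eta-u_j^{\eta'}\right),
\end{equation}
with $b=2\Omega/\gamma$. For the pairs 12 and 34 the weights are $w^{\eta\eta}=g_\eta$ and $w^{\eta,-\eta}=1$. For the other pairs they are $w^{\eta\eta}=g_\eta+\frac12$ and $w^{\eta,-\eta}=\frac12$. All weights are nonnegative, so $L$ describes a jump process in energy and spin. We use this in the next section to construct a bounded solution $u$.

The spin current is the difference of the two particle currents, which gives
\begin{equation}
\sigma=\frac{n}{m\gamma}\langle\eta u\rangle,\qquad
\langle f\rangle=\frac{Z_\alpha[f]}{Z_\alpha},\qquad
Z_\alpha[f]=\frac12\sum_\eta\int_\alpha^\infty d\xi\,(\xi-\alpha)^{3/2}s^2f^\eta .
\end{equation}
Here $Z_\alpha=Z_\alpha[1]=\frac34\sqrt\pi\,{\rm Li}_{3/2}(e^{-\alpha})=\frac34\sqrt\pi\,n\Lambda^3$. The component $\sigma_{zz}$ is the value of $\sigma$ at $b=0$.

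We also need the bilinear form $B_\alpha(u,v)=Z_\alpha[vLu]$. Its integration measure is invariant under the relabelings $(12)(34)$, $(13)(24)$, and $(14)(23)$, which we use to make atom 1 the slowest. We set $(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\xi+x+y,\xi+x,\xi+y)$ with $x,y>0$. All $M_{ij}$ then equal $(\xi-\alpha)/3$, apart from an extra term $x$ in $M_{23}$ and $y$ in $M_{24}$. With $S=s_1s_2s_3s_4$ we obtain
\begin{gather}
B_\alpha(u,v)=\int_\alpha^\infty d\xi\left[(\xi-\alpha)^{1/2}X(\xi)+(\xi-\alpha)^{3/2}Y(\xi)\right],\label{form}\\
X=2\int dx\,dy\,xS\,D_{23},\qquad Y=\frac13\int dx\,dy\,S\sum_{i<j}D_{ij},\nonumber\\
D_{ij}=\frac12\sum_{\eta\eta'}w_{ij}^{\eta\eta'}(u_i^\eta-u_j^{\eta'})(v_i^\eta-v_j^{\eta'}).\nonumber
\end{gather}
This form is symmetric, and $B_\alpha(u,\bar u)\geq0$. For given functions $u$ and $v$ of $\xi$, neither $X$ nor $Y$ depends on $\alpha$.

The ansatz of Ref.~\cite{vandriel} amounts to taking $u\propto\eta$ and projecting Eq.~(\ref{be}) on $\eta$. Its relaxation rate is
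\begin{equation}
\frac1\tau=\gamma\,\frac{Q_\alpha}{Z_\alpha},\qquad Q_\alpha=B_\alpha(\eta,\eta).
\end{equation}
We compare it with the exact solution by means of the Cauchy-Schwarz inequality, as is customary for Hall factors and variational bounds \cite{ziman}. Averaging Eq.~(\ref{be}) against $\bar u$ and dividing by $|\langle\eta u\rangle|^2$ gives
\begin{equation}\label{hallfactor}
\rho_{xx}=\frac{m\gamma}{n}\,\frac{\langle\bar uLu\rangle}{|\langle\eta u\rangle|^2},\qquad
\rho_{xy}=\frac{2m\Omega}{n}\,\frac{\langle|u|^2\rangle}{|\langle\eta u\rangle|^2}.
\end{equation}
The last ratio is at least one. Equality would require $u\propto\eta$, so that $\eta$ would be an eigenfunction of $L$. However,
\begin{equation}\label{nutr}
L\eta=\nu_{\rm tr}\,\eta,\qquad \nu_{\rm tr}(\xi_1)=\int d\nu\,(1+p_2),
\end{equation}
and we show below that $\nu_{\rm tr}\geq\nu$ grows without bound at high energy.

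Next we insert $\langle\eta Lu\rangle=1-ib\langle\eta u\rangle$ into $|\langle\eta Lu\rangle|^2\leq\langle\eta L\eta\rangle\langle\bar uLu\rangle$. This yields $\rho_{xx}^2+(\rho_{xy}-2m\Omega/n)^2\leq(m/n\tau)\rho_{xx}$. For all $T\geq T_c$ and $\Omega>0$ we conclude that
\begin{equation}\label{ineq}
\rho_{xy}>\frac{2m\Omega}{n},\qquad 0<\rho_{xx}<\frac{m}{n\tau}.
\end{equation}

{\it Slow atoms} ---
We now show that Eq.~(\ref{be}) has a solution that stays bounded down to $\alpha=0$, and that for some $0<\delta\leq1/4$ it obeys
\begin{equation}\label{plateau}
|u^\eta(\xi)-\eta u_*|\leq C\,E(\xi),\qquad
u_*=\frac{1}{\lambda+ib},\qquad E(\xi)=\xi^\delta+(\alpha/\xi)^\delta .
\end{equation}
Atoms with $\alpha\ll\xi\ll1$ thus share a single transport time. Throughout, $C$ and $c$ are positive constants that may change from line to line and may depend on $g_\pm$. They are uniform for bounded $\alpha\geq0$, and for $b$ either zero or in a compact interval that excludes zero.

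We start from the scale-invariant limit of $d\nu$, which is
\[
d\nu_*=\sqrt r\;\frac{\xi_1\,d\xi_3\,d\xi_4}{\xi_2\xi_3\xi_4},\qquad r=\frac{\xi_<}{\xi_1},
\]
with all $\xi_j>0$. Set $\xi_1=1$ and leave out the factor $\sqrt r$ for the moment. If atom 1 is the slowest, then $r=1$, with weight $\int_1^\infty dx\,\ln x/[x(x-1)]=\pi^2/6$. If the slowest is atom 2, or one of the atoms 3 and 4, the density of $r$ is respectively
\[
\frac1r\int_r^1\frac{dx}{x(1+r-x)}=\frac{2\ln(1/r)}{r(1+r)},\qquad
\frac2r\int_1^\infty\frac{dx}{x(x-1+r)}=\frac{2\ln(1/r)}{r(1-r)}.
\]
Hence, with $\psi$ the digamma function,
\begin{equation}
\int d\nu_*\left(1+\frac r3\right)
=\frac{2\pi^2}{9}+4\int_0^1dr\,\frac{(1+r/3)\ln(1/r)}{\sqrt r\,(1-r^2)}
=\frac{2\pi^2}{9}+\psi'(\tfrac14)+\tfrac13\psi'(\tfrac34).
\end{equation}
Since $\psi'(\frac14)=\pi^2+8G$ and $\psi'(\frac34)=\pi^2-8G$, this is the constant $\lambda$ of Eq.~(\ref{taustar}).

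The same three regions show that
\begin{equation}\label{moment}
\int d\nu_*\,\Xi^{1/4}<\infty,\qquad \Xi=\max(\xi_>/\xi_1,\;\xi_1/\xi_<).
\end{equation}
Indeed, a factor $r^{-1/4}$ is integrable against the above densities times $\sqrt r$. As for the factor $\xi_>^{1/4}$, in the first region $\xi_>=\xi_2\geq\sqrt{\xi_3\xi_4}$, so the integrand is at most $(\xi_3\xi_4)^{-11/8}$. In the second region $\xi_>=1$. In the third, a factor $x^{1/4}$ leaves the inner integral of order $1+\ln(1/r)$.

The exact measure is $d\nu=\Theta\sqrt{r_\alpha/r}\,d\nu_*$, where
\[
\Theta=\frac{(\xi_2s_2)(\xi_3s_3)(\xi_4s_4)}{\xi_1s_1},\qquad
r_\alpha=\frac{\max(\xi_<-\alpha,0)}{\xi_1-\alpha}=3p_2 .
\]
We have $0\leq1-r_\alpha/r\leq\min(1,\alpha/\xi_<)$. Thus $d\nu\leq d\nu_*/(\xi_1s_1)$, which also makes $B_\alpha$ absolutely convergent for bounded functions. On any bounded range of $\xi_1$ it follows that $\nu\leq C$, while the region $\xi_1<\xi_3,\xi_4<2\xi_1$ gives $\nu\geq c$. For $\xi_1\leq1$ we have in addition $|\Theta-1|\leq C\xi_>^{1/4}$. Equation (\ref{moment}) then yields
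\begin{equation}\label{nutrbound}
|\nu_{\rm tr}(\xi_1)-\lambda|\leq C\left[\xi_1^{1/4}+(\alpha/\xi_1)^{1/4}\right],\qquad \xi_1\leq1 .
\end{equation}

For fast atoms, $\epsilon_1\geq6$, we use
\[
\frac{N_2}{1+N_1}\leq\frac{s_2s_3s_4}{s_1}\leq N_2(1+N_3+N_4).
\]
The lower bound holds because the middle expression equals $N_2(1+N_3)(1+N_4)/(1+N_1)$. The upper bound follows from $s_3s_4=s(\xi_1+\xi_2)(1+N_3+N_4)$ and $s(\xi_1+\xi_2)\leq e^{-\xi_2/2}s_1$. We bound $\sqrt{\epsilon_<}$ by $\sqrt{\epsilon_2}$ in the term $N_2$, and by $(\epsilon_2\epsilon_j)^{1/4}$ in the terms $N_2N_j$. This gives $\int d\nu\,(1+\epsilon_2)\leq C\sqrt{\epsilon_1}$.

On the other hand, the collisions with $1<\epsilon_2<2$ and $\epsilon_1/3<\epsilon_3<2\epsilon_1/3$ alone have a rate of at least $c\sqrt{\epsilon_1}$. Therefore $\nu\geq c\sqrt{1+\epsilon}$ at all energies. In these collisions $\epsilon_j\leq\frac23\epsilon_1+\epsilon_2$ for $j=2,3,4$, and in all collisions $\epsilon_j\leq\epsilon_1+\epsilon_2$. Define the average over one jump by $Pf=\nu^{-1}\int d\nu\sum_jp_jf_j$, and put $W=1+\epsilon$. The preceding estimates show that $PW\leq(1-c)W$ above some fixed energy $\epsilon_0$.

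Now let $b\neq0$. We solve Eq.~(\ref{be}) for $u_1^\eta$, whose coefficient is $(1+g_\eta)\nu+ib$, and iterate. The $l$th term of the resulting series is bounded in modulus by $(\theta P)^l\nu^{-1}$, where
\[
\theta(\xi)=\max_\eta\frac{(1+g_\eta)\nu}{|(1+g_\eta)\nu+ib|}\leq1 .
\]
For $\epsilon\leq\epsilon_0$ the rate $\nu$ is bounded, so there $\theta\leq\theta_0<1$.

We sum the series with a Lyapunov function, a standard device for Markov chains \cite{meyn}. Take $V=2/(1-\theta_0)-W^{-1/2}>0$. Above $\epsilon_0$, Jensen's inequality gives $P(W^{-1/2})\geq(PW)^{-1/2}\geq(1+c)W^{-1/2}$. Below $\epsilon_0$ we have $\theta PV\leq2\theta_0/(1-\theta_0)\leq V-1$. Hence $\theta PV\leq V-c/\nu$ everywhere. This inequality telescopes to $\sum_l(\theta P)^l\nu^{-1}\leq V/c$, so the series converges to a solution with $|u|\leq C$. It is the only bounded solution, because $\langle\bar fLf\rangle$ is real for every bounded $f$.

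For $b=0$, let $1+g$ be the harmonic mean of $1+g_+$ and $1+g_-$. The substitution $u^\eta=\eta\,\chi\,(1+g)/(1+g_\eta)$ reduces both components of Eq.~(\ref{be}) to
\begin{equation}\label{bzero}
\int d\nu\,\Big[(1+g)\chi_1+p_2\chi_2-g\sum_jp_j\chi_j\Big]=1 .
\end{equation}
Since $p_2\leq1/3$, the iteration of this equation is a contraction with factor $\theta_0=(g+\frac13)/(g+1)$. Thus $\chi$ is bounded as well. By the symmetry of $B_\alpha$, all bounded solutions give the same conductivity.

It remains to prove Eq.~(\ref{plateau}). For $b\neq0$, Eq.~(\ref{nutr}) gives $(L+ib)(u-\eta u_*)=\eta u_*(\lambda-\nu_{\rm tr})$. By Eq.~(\ref{nutrbound}), the deviation $R=\max_\eta|u^\eta-\eta u_*|$ then satisfies
\begin{equation}\label{dev}
R(\xi_1)\leq\frac{\theta_0}{\nu}\int d\nu\,\max_jR(\xi_j)+CE(\xi_1),\qquad\xi_1\leq1 .
\end{equation}
We have $E(\xi_j)\leq\Xi^\delta E(\xi_1)$. H\"older's inequality and Eq.~(\ref{moment}) give $\nu^{-1}\int d\nu\,\Xi^\delta\leq C^{4\delta}$. We fix $\delta$ so small that $\theta_1=\theta_0C^{4\delta}<1$.

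For $\kappa>0$ the number $J=\sup R/(E+\kappa)$ is finite. The ratio is at most $C$ for $\xi\geq1$, and at most $\theta_1J+C$ for $\xi\leq1$. Thus $J\leq C/(1-\theta_1)$, and $\kappa\downarrow0$ gives Eq.~(\ref{plateau}). For $b=0$, Eq.~(\ref{bzero}) shows that $R=|\chi-1/\lambda|$ also obeys Eq.~(\ref{dev}). Equation (\ref{plateau}) then follows after subtracting from $u$ a spin-independent constant, which is a common drift annihilated by $L$.

{\it Spin drag relaxation time} ---
The second ingredient is the singularity of $Q_\alpha$. For $u=v=\eta$ we have $D_{23}=2$ and $\sum_{i<j}D_{ij}=16$. Therefore
\begin{equation}\label{XY}
X=4s^2h_1,\qquad Y=\tfrac{16}{3}s^2h_0,\qquad s(\xi)^2h_q(\xi)=\int dx\,dy\,x^qS .
\end{equation}
Let $\ell(\xi)=-\ln(1-e^{-\xi})$, so that $\ell'=-N$ and $N'=-s^2$. A tilde denotes evaluation at $\xi+x$. We apply the identity $s(A)s(A')=s(A'-A)[N(A)-N(A')]$ twice and integrate over $y$, with the result
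\[
h_q=\int_0^\infty dx\,x^q\,[N(x)-\tilde N]\,(\ell-\tilde\ell\,).
\]
The same identity gives $[N(x)-\tilde N][N(\xi)-\tilde N]=\tilde s^2$. Differentiating with respect to $\xi$ we find
\[
h_q'=\int_0^\infty dx\,x^q\,\tilde s^2(\ell-\tilde\ell-1)
=-\int_0^\infty dx\,x^q\,\frac{\partial}{\partial x}\left[\tilde N\ell-(1+\tilde N)\tilde\ell\,\right].
\]
Hence $h_0'=-\ell$ and $h_1'=\ell^2/2-{\rm Li}_2(e^{-\xi})$. Both functions vanish at infinity, so
\begin{equation}
h_0={\rm Li}_2(e^{-\xi}),\qquad h_1=\sum_{j\geq1}d_je^{-j\xi},\qquad d_j=\frac1{j^3}-\frac{H_{j-1}}{j^2},
\end{equation}
with $H_j$ the harmonic numbers. Euler's identity $\sum_jH_{j-1}/j^2=\zeta(3)$ shows that $h_1(0)=\sum_jd_j=0$.

We insert $s^2=\sum_jje^{-j\xi}$ into Eq.~(\ref{form}) and integrate term by term. This gives the drag at every temperature above the transition,
\begin{equation}\label{series}
Q_\alpha=2\sqrt\pi\sum_{l\geq2}\frac{A_l}{l^{3/2}}\,e^{-l\alpha},\qquad
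A_l=\sum_{j=1}^l(l-j)\left(\frac{2}{lj^2}+d_j\right).
\end{equation}
As a check, $A_2=2$ reproduces the classical rate $1/\tau=\frac43n(4\pi a^2)\bar v_{\rm rel}$, with $\bar v_{\rm rel}$ the mean relative speed.

To find $A_l$ for large $l$, we use $\sum_jd_j=0$ to write
\[
\sum_{j\leq l}(l-j)d_j=-l\sum_{j>l}d_j+\frac12H_l^2-\frac32\sum_{j\leq l}\frac1{j^2}.
\]
The first term on the right is $\ln l+\gamma_E+1+O(l^{-1}\ln l)$, with $\gamma_E$ Euler's constant. It follows that
\[
A_l=\frac12(\ln l+\gamma_E+1)^2+\frac12+\frac{\pi^2}{12}+O(l^{-1}\ln l).
\]
The remainder contributes $O(\alpha)$ to $Q_0-Q_\alpha$. For the other terms we use the expansion \cite{robinson}
\[
\sum_{l\geq1}l^{z-3/2}(e^{-l\alpha}-1)=\Gamma(z-\tfrac12)\,\alpha^{1/2-z}+O(\alpha),
\]
which is uniform for complex $z$ near zero and may thus be differentiated there. With $\Gamma(-\frac12)=-2\sqrt\pi$, $\psi(-\frac12)=2-\gamma_E-\ln4$, and $\psi'(-\frac12)=4+\pi^2/2$, we obtain
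\begin{equation}\label{Qsing}
Q_0-Q_\alpha=2\pi\sqrt\alpha\left\{[3-\ln(4\alpha)]^2+5+\frac{2\pi^2}{3}\right\}+O(\alpha).
\end{equation}
At fixed density $\gamma=\gamma_c(1+t)^2$ and $Z_\alpha=Z_0(1+t)^{-3/2}$, so that $\sqrt\alpha=Z_0t/\pi+O(t^2)$. Therefore
\begin{equation}\label{tausing}
\frac1\tau=\frac{1+7t/2}{\tau_c}-8\gamma_c\,t\left[\ln^2\frac{t_0}{t}+\frac54+\frac{\pi^2}{6}\right]+O(t^2\ln^2t),
\end{equation}
with $t_0=\pi e^{3/2}/2Z_0\simeq2.03$. Even within the ansatz, the linear law inferred numerically in Ref.~\cite{vandriel} misses a squared logarithm.

The sign of the Hall cusp will depend on how $\tau_c$ compares with $\tau_*$. Using $s\leq1/\xi$ and $h_q\geq0$, and integrating the term with $h_1$ by parts, we find
\[
Q_0\leq\int_0^\infty\frac{d\xi}{\sqrt\xi}\left(8h_1'+\frac{16}{3}h_0\right)
=\sqrt\pi\,\Big[8\sum_j\frac{H_{j-1}}{j^{3/2}}-\frac83\zeta(\tfrac52)\Big].
\]
Since $H_{j-1}\leq\ln j+\gamma_E-1/(2j)$, the sum is at most $-\zeta'(\frac32)+\gamma_E\zeta(\frac32)-\frac12\zeta(\frac52)$. The known values $\zeta'(\frac32)\simeq-3.932$, $\zeta(\frac32)\simeq2.612$, and $\zeta(\frac52)\simeq1.341$ make this less than $4.8$. Thus $Q_0<35\sqrt\pi$, while $Z_0>1.95\sqrt\pi$, and
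\begin{equation}\label{order}
\frac1{\tau_c}<18\gamma_c<\frac1{\tau_*}.
\end{equation}

{\it Critical behavior} ---
We can now derive Eq.~(\ref{main}). Let $u$ be the solution at temperature $T$, with parameters $\alpha$ and $b$. Let $v$ be the solution at $T_c$, with parameters $0$ and $b_c=b+O(t)$. From here on $u_*=1/(\lambda+ib_c)$, and we extend $u$ to $0<\xi\leq\alpha$ by the value $\eta u_*$. Both $u$ and $v$ then satisfy Eq.~(\ref{plateau}) with the same function $E$. The shift of $u_*$ by $O(t)$ is harmless because $E\geq2\alpha^{\delta/2}$.

Testing the equation for each solution with the other one gives
\[
Z_\alpha[\eta v]=B_\alpha(u,v)+ibZ_\alpha[uv],\qquad
Z_0[\eta u]=B_0(u,v)+ib_cZ_0[uv].
\]
The weight in $Z_\alpha[f]$ decreases with $\alpha$, so $|Z_0[f]-Z_\alpha[f]|\leq(Z_0-Z_\alpha)\sup|f|=O(t)$ for bounded $f$. Subtracting the two equations therefore yields
\begin{equation}\label{diff}
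Z_\alpha[\eta u]-Z_0[\eta v]=B_0(u,v)-B_\alpha(u,v)+O(t).
\end{equation}
We next replace $u$ and $v$ on the right by $\eta u_*$ and bound the error with Eq.~(\ref{form}).

For bounded functions $|Y|\leq Cs^2h_0\leq C/\xi^2$. Rescaling $\xi$ by $\alpha$ shows that the term with $Y$ contributes only $O(\sqrt\alpha)$ to $B_0-B_\alpha$. The term with $X$ enters with the weight
\[
\Delta(\xi)=\sqrt\xi-\sqrt{\max(\xi-\alpha,0)}\leq\min\left(\sqrt\xi,\;\alpha/\sqrt\xi\right).
\]
The replacement changes $D_{23}$ by at most $C[E(\xi_2)+E(\xi_3)]$. In these two terms we hold $\xi'=\xi_3$ or $\xi'=\xi_2$ fixed, keep the factor $s(\xi')$, and bound the other three factors in $S$ by $1/\xi_j$. The remaining integrals are, respectively,
\[
\int_0^\infty\frac{(\xi'-\xi)\,dy}{(\xi+y)(\xi'+y)}=\ln\frac{\xi'}{\xi},\qquad
\int_0^{\xi'-\xi}\frac{x\,dx}{(\xi+x)(\xi'-x)}\leq\ln\frac{\xi'}{\xi}.
\]
The error due to $X$ is thus at most
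\[
C\int_0^\infty d\xi'\,s(\xi')E(\xi')\int_0^{\xi'}\frac{d\xi}{\xi}\,\Delta(\xi)\ln\frac{\xi'}{\xi}.
\]
The inner integral equals $4\sqrt{\xi'}$ for $\xi'\leq\alpha$, and is at most $4\sqrt\alpha\,[1+\ln(\xi'/\alpha)]$ otherwise. The part $\xi'^\delta$ of $E$ therefore contributes $O(\sqrt\alpha\ln\alpha)$. The part $(\alpha/\xi')^\delta$ contributes $O(\sqrt\alpha)$, since $s(\xi')\leq1/\xi'$ and $0<\delta<1/2$. Equation (\ref{diff}) becomes
\begin{equation}
Z_\alpha[\eta u]-Z_0[\eta v]=u_*^2\,(Q_0-Q_\alpha)+O(t\ln t).
\end{equation}
By Eq.~(\ref{Qsing}), $(Q_0-Q_\alpha)/Z_0=8t\ln^2t+O(t\ln t)$. The prefactor $n/m\gamma Z_\alpha$ of the conductivity changes only by $O(t)$. This proves Eq.~(\ref{main}).

For the resistivity we use $\rho-\rho_c=-\rho_c^2(\sigma-\sigma_c)+O(t^2\ln^4t)$, whose imaginary part is
\begin{equation}\label{cusp}
\rho_{xy}(T)=\rho_{xy}(T_c)-\frac{8n\gamma_c}{m}\,
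\frac{|\rho_c|^2\sin[2(\varphi_c-\varphi_*)]}{\tau_*^{-2}+4\Omega^2}\;t\ln^2t+O(t\ln t).
\end{equation}
Here $\varphi_c=\arg\rho_c$ is the Hall angle at $T_c$, and $\varphi_*=\arctan(2\Omega\tau_*)$. For $\Omega>0$, Eqs.~(\ref{ineq}) and (\ref{order}) give $\tan\varphi_c>2\Omega\tau_c>2\Omega\tau_*$. Hence $0<\varphi_*<\varphi_c<\pi/2$, and the sine is strictly positive. The Hall resistivity reaches its critical value from below and with infinite slope, for every rotation frequency and all scattering lengths.

{\it Collective modes} ---
Equation (\ref{series}) also gives the friction of the out-of-phase dipole mode in a harmonic trap, which Ref.~\cite{vandriel} estimated from the central density. In this section only, we adopt the rigidly displaced distributions of that work. Both $Q_\alpha$ and $Z_\alpha$ must then be integrated over the cloud with the local chemical potential. Up to a common factor, this multiplies each term $e^{-l\alpha}$ by $l^{-3/2}$. The relative velocity of the two clouds is therefore damped at the rate
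\begin{equation}
\frac{1}{\tau_{\rm trap}}=\frac{8\gamma}{3\,{\rm Li}_3(e^{-\alpha})}\sum_{l\geq2}\frac{A_l}{l^3}\,e^{-l\alpha},
\end{equation}
with $\alpha$ taken at the trap center. Because $\sum_lA_l/l^2$ converges, this rate has a finite slope at the transition. The harmonic trap averages the cusp away, so observing it calls for a box trap or a local probe.

{\it Discussion and conclusion} ---
We have shown that the spin drag Hall resistivity depends on collisions and is singular at Bose-Einstein condensation. Collisions between atoms of equal spin drop out of the leading singularity of $\sigma$, because the slow atoms of each species drift together and these collisions conserve momentum. The ansatz of Ref.~\cite{vandriel} would put $\tau_c$ in place of $\tau_*$ in Eq.~(\ref{main}). By Eq.~(\ref{order}), it overestimates the amplitude at $\Omega=0$ by more than $25\%$.

A direct signature of $\tau_*$ is that the cusp of $\sigma_{xx}$ changes sign at $2\Omega\tau_*=1$. For $^{87}$Rb with $n=10^{12}$~cm$^{-3}$ and $a$ equal to 100 Bohr radii, Eq.~(\ref{taustar}) gives $1/\tau_*\simeq6$~s$^{-1}$. A force with $F_x-iF_y$ oscillating at frequency $\omega$ merely replaces $2\Omega$ by $2\Omega-\omega$ in Eq.~(\ref{be}). The same sign change thus occurs in the ac conductivity of a gas at rest.

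Our results are statements about the linearized Boltzmann equation. That equation fails for $t$ of order $a/\Lambda$, where critical fluctuations take over \cite{kittinaradorn}. Equations (\ref{main}) and (\ref{cusp}) therefore describe a real gas in the window $|a|/\Lambda\ll t\ll1$, for intra-spin scattering lengths comparable to $a$. Their corrections are smaller by only one power of $\ln t$, and we have calculated these only for the rate in Eq.~(\ref{tausing}). Isolating the leading term will require very weak interactions, for instance near the zero crossing of a Feshbach resonance. We have not evaluated $\sigma_c$ itself, although the convergent iteration of Eq.~(\ref{be}) determines it. How the Hall cusp is rounded inside the fluctuation region remains open.

\begin{thebibliography}{99}
\bibitem{hall} E.H. Hall, Am. J. Math. {\bf 2}, 287 (1879).
\bibitem{ziman} J.M. Ziman, {\it Electrons and Phonons} (Clarendon Press, Oxford, 1960).
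\bibitem{damico} I. D'Amico and G. Vignale, Phys. Rev. B {\bf 62}, 4853 (2000).
\bibitem{duine} R.A. Duine and H.T.C. Stoof, Phys. Rev. Lett. {\bf 103}, 170401 (2009).
\bibitem{koller} S.B. Koller, A. Groot, P.C. Bons, R.A. Duine, H.T.C. Stoof, and P. van der Straten, arXiv:1204.6143.
\bibitem{vandriel} H.J. van Driel, R.A. Duine, and H.T.C. Stoof, Phys. Rev. Lett. {\bf 105}, 155301 (2010); arXiv:1007.1088.
\bibitem{wong1} C.H. Wong, H.J. van Driel, R. Kittinaradorn, H.T.C. Stoof, and R.A. Duine, Phys. Rev. Lett. {\bf 108}, 075301 (2012).
\bibitem{wong2} C.H. Wong, H.T.C. Stoof, and R.A. Duine, Phys. Rev. A {\bf 91}, 043602 (2015).
\bibitem{gust} E.D. Gust and L.E. Reichl, arXiv:1207.6855.
\bibitem{kittinaradorn} R. Kittinaradorn, R.A. Duine, and H.T.C. Stoof, arXiv:1107.2024.
\bibitem{semikoz} See, for example, D.V. Semikoz and I.I. Tkachev, Phys. Rev. Lett. {\bf 74}, 3093 (1995). The linearized isotropic operator in the classical-wave limit, including zero chemical potential, is studied by M. Escobedo and A. Menegaki, arXiv:2608.19483.
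\bibitem{meyn} S.P. Meyn and R.L. Tweedie, {\it Markov Chains and Stochastic Stability} (Springer, London, 1993).
\bibitem{robinson} J.E. Robinson, Phys. Rev. {\bf 83}, 678 (1951).
\end{thebibliography}

\end{document}
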